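\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}

\title{The Hilbert space of quantum polytopes\\ in all dimensional loop quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The master vertex simplicity constraint of all dimensional loop quantum gravity is studied for large quantum numbers $N_i=ka_i$, in every dimension $D\geq3$ and for every valence $F\geq D+1$. If no signed sum of the areas $a_i$ vanishes, its $l$-th eigenvalue is $\lambda_lk^2+O(k)$, where the $\lambda_l$ are the eigenvalues of an explicit sub-Laplacian on the shape space of D-polytopes. Its low-lying states then converge to the wave functions on that space. For arbitrary areas, every such wave function is realized by intertwiners, on which the geometric operators of Long and Ma converge strongly to multiplication by the classical quantities. On simple coherent intertwiners, by contrast, the master constraint is at least of order $k^3$ and the relative variance of these operators does not tend to zero. The usual D-volume operator can be calibrated on the whole shape space only for simplices.
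\end{abstract}

\section{Introduction}

In loop quantum gravity (LQG) a vertex of a spin network represents a grain of space. For the gauge group $SU(2)$ this statement is precise, because the intertwiner space quantizes the shapes of a polyhedron with given face areas \cite{KM,BDS}. In $(1+D)$-dimensional LQG \cite{BTT3} the gauge group is $SO(D+1)$, and an intertwiner has a geometric meaning only if it also obeys the vertex simplicity constraints. These constraints are anomalous. Their strong imposition leaves only the Barrett--Crane intertwiner \cite{BC,Reis,FKP}, and the imposition of a maximal closing subset depends on a recoupling scheme \cite{BTT5}. A master constraint was proposed in \cite{BTT3}, but it was noted in \cite{BTT5} that this proposal had not produced a concrete solution.

Long, Lin and Ma \cite{LLM} solved the constraints in expectation value with the simple coherent intertwiners. Long and Ma \cite{LM} interpreted these states as semiclassical D-polytopes and used them to define geometric operators. They also fixed the regularization factor of the usual volume operator for simplices and for parallelotopes. Related work has established the peakedness of the $SO(D+1)$ coherent states \cite{LB}, a twisted geometry parametrization \cite{LL}, and the peakedness and Ehrenfest properties of twisted geometry coherent states \cite{LZZ}. These results concern chosen families of states. They do not say how well the constraints can be satisfied, which states satisfy them best, or how the geometric operators act on those states.

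We answer these questions for large quantum numbers $N_i=ka_i$. Let $M$ be the sum of the squares of the vertex simplicity operators, whose norm is of order $k^4$.
\begin{enumerate}
\item[(a)] Every smooth wave function on the shape space is realized by intertwiners with $\langle M\rangle=O(k^2)$. Asymptotically there are no other such states, apart from states carried by collinear configurations, which exist only if some sum $\sum\pm a_i$ vanishes (Theorem \ref{t:space}).
\item[(b)] If no such sum vanishes, the $l$-th eigenvalue of $M$ is $\lambda_lk^2+O(k)$, with $0=\lambda_0<\lambda_1\leq\dots\to\infty$. In particular there is a gap of order $k^2$ above the Barrett--Crane intertwiner. The condition on the areas is necessary for a discrete limit (Theorem \ref{t:spec}).
\item[(c)] On these states the operators of \cite{LM}, with an explicit measure, converge strongly to multiplication operators (Theorem \ref{t:geo}). On simple coherent intertwiners their relative variance has a positive limit, and $\langle M\rangle\geq ck^3$ (Proposition \ref{p:coh}).
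\item[(d)] If $F\geq D+2$, no regularization factor makes the usual volume operator converge to the polytope volume (Theorem \ref{t:vol}).
\end{enumerate}

Several ideas come from earlier work. For the tetrahedron with $D=3$, Baez and Barrett \cite{BB} traced the uniqueness of the strong solution to the flows generated by the constraints, and saw that their commutators exclude the non-geometric branch. Integrals of coherent states over Lagrangian submanifolds were studied in \cite{BPU}, and integrals of their projectors in \cite{PU}. For $D=3$, $M$ is a sum of double commutators, like the fuzzy Laplacians of \cite{AIKM}. Approximate eigenvectors together with a compactness argument were used for the Berezin transform in \cite{IKPS}. The main new step here is compactness for the simplicity constraints (Lemmas \ref{l:local} and \ref{l:bad}), whose zero set is singular and has a second branch.

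Section 2 describes the classical constraint surface. Section 3 constructs the Hilbert space of quantum polytopes, and section 4 gives the spectrum of $M$. The geometric operators are treated in section 5, and section 6 lists what remains open.

\section{The shape space and its Laplacian}

Fix $D\geq3$, $F\geq D+1$ and positive integers $a_1,\dots,a_F$ with $a_i<\sum_{j\neq i}a_j$. The face areas of any polytope obey these inequalities. We call the areas \emph{resonant} if $\sum_i\epsilon_ia_i=0$ for some signs $\epsilon_i$. Put
\[
m=F(D-1),\qquad d=m-\tfrac12D(D+1)>0 .
\]
``Invariant'' means $SO(D+1)$-invariant. The positive constants $c,C$ never depend on $k$.

\subsection{The constraint surface}

Let $X$ be the set of tuples $x=(B_1,\dots,B_F)$ of simple bi-vectors in $\mathbb R^{D+1}$ with $|B_i|=a_i$, where $|e_I\wedge e_J|=1$. If $B_i=a_iu\wedge v$ with $u,v$ orthonormal, the null vector $z_i=(u+\ii v)/\sqrt2$ is determined up to a phase. So $X$ is a product of complex quadrics, of complex dimension $m$. It carries the Lie--Poisson bracket and the K\"ahler metric $\sum_i|dB_i|^2/(2a_i)$. The closure and simplicity constraints are
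\begin{equation}\label{constraints}
\sum_iB_i=0,\qquad s_\alpha:=\langle\omega,B_i\wedge B_j\rangle=0,\qquad \alpha=(i,j,\omega),
\end{equation}
where $i<j$ and $\omega$ runs over the standard basis of $\Lambda^4\mathbb R^{D+1}$. We need three subsets of the closure surface:
\begin{itemize}
\item $\cC$, where $B_i=a_i\,n\wedge V_i$ with unit vectors $n$ and $V_i\perp n$, and the $V_i$ are not all collinear;
\item $\cB$, where the planes of all the $B_i$ lie in one 3-dimensional subspace;
\item $\cK\subset\cB$, where all the $B_i$ are proportional. It is empty unless the areas are resonant.
\end{itemize}
A point of $\cC$ determines $(n,\vec V)$ up to a common sign. Its \emph{rank} is the dimension of the span of the $V_i$, so that $\cC':=\cC\setminus\cB$ consists of the points of rank at least 3. By Minkowski's theorem \cite{Sch}, a point of rank $D$ defines a convex D-polytope with face areas $a_i$ and normals $V_i$, which depends continuously on the point. The shape space is $\mathfrak S=\cC/SO(D+1)$, of dimension $d$.

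Let $Y_\alpha=\{s_\alpha,\cdot\}$. With $B=B_i+B_j$ we have $s_\alpha=\frac12\langle\omega,B\wedge B\rangle$. So $Y_\alpha$ rotates $B_i$ and $B_j$ with the generator $\pm\iota_B\omega$ and fixes the other bi-vectors. If $B_i\wedge B_j=0$, then $B$ is simple and is conserved by this flow. If also $B\neq0$, the generators $\iota_B\omega$ span the Lie algebra of the group $SO(D-1)$ that fixes the plane of $B$ pointwise. These flows generalize the bending flows of \cite{KM}.

\begin{lemma}\label{l:geom}
(i) $\cC$ is a real analytic Lagrangian submanifold of $X$. Its points of rank $r$ form a submanifold of codimension $(D-r)(F-1-r)$.

(ii) The solution set of \eqref{constraints} is $\cC'\cup\cB$. At $x\in\cC'$ the differentials of the constraints have common kernel $T_x\cC$. Hence their Hamiltonian vector fields span $T_x\cC$.

(iii) Every point of $\cB\setminus\cK$ is carried out of $\cB$ by the flow of some $Y_\alpha$.
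\end{lemma}

\begin{proof}
(i) A convex plane polygon with sides $a_i$ shows that $\cC$ is non-empty. For fixed $n$, the map $\Phi(\vec V)=\sum a_iV_i$ is a submersion away from collinear configurations. Also $\pm n$ is an analytic function of two distinct planes that contain it. So $\cC$ is a submanifold of dimension $D+m-D=m$. With $z_i=(n+\ii V_i)/\sqrt2$ we have on $\cC$
\begin{equation}\label{flat}
\sum_ia_i\,\bar z_i\cdot dz_i=-\ii\,dn\cdot\sum_ia_iV_i=0 .
\end{equation}
The exterior derivative of the left side is a multiple of the K\"ahler form, so $\cC$ is Lagrangian. For fixed $n$, the points of rank $r$ depend on $r(D-r)+F(r-1)-r$ parameters, which gives the codimension.

(ii) The equation $B_i\wedge B_j=0$ says that the two planes share a line. Suppose that two of the planes meet exactly in a line which a third does not contain. Then these three lie in a 3-space and have no common line, so every plane meeting all three lies in that 3-space. This proves the first claim.

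A tangent vector of $X$ at $x\in\cC'$ has the form $\delta B_i=a_i(\xi_i\wedge V_i+n\wedge\eta_i)$ with $\xi_i,\eta_i\perp n,V_i$. The linearized simplicity constraints read $(\xi_i-\xi_j)\wedge V_i\wedge V_j=0$. They say that the affine lines $\xi_i+\mathbb RV_i$ are pairwise coplanar. Three of these lines have independent directions, so they pass through one point $\xi$. Any other line also passes through $\xi$, since otherwise the plane spanned by it and $\xi$ would contain all three. Thus $\delta B_i=a_i(\xi\wedge V_i+n\wedge\eta_i)$, and linearized closure gives $\sum a_i\eta_i=0$. This is the tangent vector of $\cC$ with $\delta n=\xi$ and $\delta V_i=\eta_i-(\xi\cdot V_i)n$.

(iii) Sort the $B_i$ into classes of proportional bi-vectors. By closure no class has $F-1$ or more members. Take $i,j$ from the two largest classes. Since $F\geq4$, the remaining bi-vectors are not all proportional, so their planes span the common 3-space $E$. The planes of $B_i,B_j$ also span $E$. Since $D-1\geq2$, some $\iota_B\omega$ moves the unit vector of $E$ orthogonal to the plane of $B$. Its flow turns the span of the planes of $B_i,B_j$ away from $E$.
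\end{proof}

We use two measures on $\cC$. The first is the Riemannian measure $\sigma$. As $\cC$ is a bounded semialgebraic set of dimension $m$, Crofton's formula bounds the $\sigma$-measure of any ball of radius $r$ in $X$ by $Cr^m$. The second is the probability measure
\begin{equation}\label{mu}
d\mu\propto dn\prod_idV_i\;\delta^D\Big(\sum_ia_iV_i\Big).
\end{equation}
Both have smooth positive densities. The flow of $Y_\alpha$ preserves $\mu$, because it rotates $(V_i,V_j)$ about $a_iV_i+a_jV_j$ by a rotation which depends only on this vector and on $n$.

For resonant areas we need the behaviour of $\mu$ near a closed configuration $V_i=\epsilon_ie$. Put $e=\epsilon_1V_1$, and let $v_i$ be the part of $\epsilon_iV_i$ orthogonal to $e$, so that $v_1=0$. The transverse and longitudinal parts of $\Phi$ are
\[
\sum_i\epsilon_ia_iv_i\qquad\text{and}\qquad-\tfrac12\sum_i\epsilon_ia_i|v_i|^2+O(|v|^4).
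\]
On the kernel of the first, the quadratic form in the second is non-degenerate. Its signature is $((p-1)(D-1),(F-p-1)(D-1))$, where $p$ counts the positive signs and $2\leq p\leq F-2$. By the Morse lemma with parameters, the fibres of $\Phi$ at fixed $e$ are locally level sets of this form. So the $r$-neighbourhood $U_r$ of these collinear configurations satisfies
\begin{equation}\label{cone}
\int_{U_r}\delta^D(\Phi-b)\prod_idV_i\leq Cr^{(F-2)(D-1)-2}
\end{equation}
uniformly for small $b$, with a matching lower bound for $b=0$. The exponent is at least 2. In particular \eqref{mu} can be normalized.

\subsection{The bending Laplacian}

Let $\cH_\infty=L^2(\mathfrak S,\mu)$ be the space of invariant functions in $L^2(\cC,\mu)$, and put $\cL=-\sum_\alpha Y_\alpha^2$. By the description of the flows, on $\cC$ we have
\begin{equation}\label{lap}
\cL=-\sum_{i<j}|a_iV_i+a_jV_j|^2\,\Delta_{ij}.
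\end{equation}
Here $\Delta_{ij}$ is the Laplacian of the unit sphere $S^{D-2}$ that parametrizes the rotations of the pair $(V_i,V_j)$ about $a_iV_i+a_jV_j$.

\begin{lemma}\label{l:lap}
Let the areas be non-resonant. Then $\cH_\infty$ has an orthonormal basis of smooth eigenfunctions $f_l$ of $\cL$, with eigenvalues $0=\lambda_0<\lambda_1\leq\dots\to\infty$. Moreover, every smooth function on $X$ that vanishes on $\cC$ is a finite combination, with smooth coefficients, of the constraints and their iterated Poisson brackets.
\end{lemma}

\begin{proof}
Now $\cC$ is compact. It is connected, because the closed chains with given side lengths in $\mathbb R^D$ form a connected space for $D\geq3$ \cite{LW}. The Hamiltonian fields of the constraints span $T\cC$ on $\cC'$, and by Lemma \ref{l:geom}(iii) every other point of $\cC$ flows into $\cC'$. The rank of a Lie algebra of analytic vector fields is constant along their trajectories \cite{Nag}. Hence these fields and their brackets span $T\cC$ everywhere.

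Add to $\cL$ the non-negative Casimir operator of $SO(D+1)$. By H\"ormander's theorem \cite{Hor} the sum is subelliptic. So it is essentially self-adjoint, with compact resolvent and smooth eigenfunctions, and its kernel consists of the constants. On invariant functions it equals $\cL$.

For the last claim, the differentials of the constraints and their brackets span the conormal bundle of $\cC$, since $\cC$ is Lagrangian. Suppose that all these functions vanish at some $x\notin\cC$. Then $x\in\cB$, and by analyticity the constraints vanish along the trajectory of Lemma \ref{l:geom}(iii). That trajectory therefore enters $\cC'$, which is impossible because the flow preserves $\cC$. Hadamard's lemma and a partition of unity finish the proof.
\end{proof}

\section{The Hilbert space of quantum polytopes}

\subsection{Intertwiners and coherent states}

Let $N_i=ka_i$, where $k\to\infty$ through integers for which $\sum N_i$ is even. Let $\cT_k$ be the tensor product of the simple representations of degrees $N_i$, realized on traceless symmetric tensors. Let $\cH_k\subset\cT_k$ be the intertwiner space. The self-adjoint generators $L_i^{IJ}$ are normalized to have integer spectrum. The vertex simplicity operators and the master constraint are
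\begin{equation}
S_\alpha=\langle\omega,L_i\wedge L_j\rangle,\qquad M=\sum_\alpha S_\alpha^2 .
\end{equation}
The operator $M$ is invariant, and we consider it on $\cH_k$.

The coherent states are $|x\rangle=\bigotimes_iz_i^{\otimes N_i}$, and $\langle x|L_i|x\rangle=kB_i$. On $\cC$ we fix their phase by $z_i=(n+\ii V_i)/\sqrt2$, which is unambiguous because $\sum N_i$ is even. The projection $\|x\rangle$ of $|x\rangle$ to $\cH_k$ is then the simple coherent intertwiner of \cite{LLM,LM}. Taylor expansion and \eqref{flat} give
\begin{equation}\label{overlap}
|\langle x|x'\rangle|\leq e^{-ckr^2},\qquad \langle x|x'\rangle=e^{-kr^2/2+O(kr^3)},\qquad r=\dist(x,x').
\end{equation}
The first formula holds on $X$, and the second for nearby points in a compact part of $\cC$.

With the invariant probability measure $dx$ on $X$, define
\[
T_k(f)=\dim\cT_k\int_Xf(x)|x\rangle\langle x|\,dx,\qquad d\nu_\psi=\dim\cT_k\,|\langle x|\psi\rangle|^2dx .
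\]
The measure $\dim\cT_k\,dx$ is $(k/\pi)^m(1+O(1/k))$ times the Riemannian measure. We have $T_k(1)=1$ and $\|T_k(f)\psi\|^2\leq\int|f|^2d\nu_\psi$. We use the Berezin--Toeplitz calculus \cite{BMS}: for smooth $f,g$ there is a complete asymptotic expansion in operator norm,
\begin{equation}\label{BT}
T_k(f)T_k(g)\sim\sum_{r\geq0}k^{-r}T_k(C_r(f,g)),\qquad C_0=fg,\quad C_1(f,g)-C_1(g,f)=\ii\{f,g\},
\end{equation}
with smooth $C_r(f,g)$. This fixes our sign of the bracket. Schur's lemma and the Casimir value $N(N+D-1)$ give $L_i=(k+\frac{D-1}{a_i})T_k(B_i)$. Since $L_i$ and $L_j$ act on different factors, $k^{-2}S_\alpha$ is $T_k(s_\alpha)$ times a scalar $1+O(1/k)$. Therefore
\begin{equation}\label{comm}
\begin{aligned}
k^{-1}[S_\alpha,T_k(f)]&=\ii\,T_k(Y_\alpha f)+O(1/k),\\
k^{-2}\sum_\alpha[S_\alpha,[S_\alpha,T_k(f)]]&=T_k(\cL f)+O(1/k).
\end{aligned}
\end{equation}

\subsection{Wave functions on the shape space}

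Let $|n\rangle\in\cT_k$ be the normalized average of $\bigotimes_i(n+\ii V_i)^{\otimes N_i}$ over all unit vectors $V_i\perp n$. For $n=e_0$ it is annihilated by every $L_i^{IJ}$ with $I,J\neq0$, and each term of $S_\alpha$ contains such a factor. By covariance $S_\alpha|n\rangle=0$ for all $n$. The Barrett--Crane intertwiner \cite{BC,FKP} is $\tilde\Omega_k=\int dn\,|n\rangle$. We write $\Omega_k$ for its normalization, so that $S_\alpha\Omega_k=0$.

\begin{lemma}\label{l:BC}
For large $k$ we have $\tilde\Omega_k\neq0$, and $\nu_{\Omega_k}\to\mu$ weakly.
\end{lemma}

\begin{proof}
It suffices to test against an invariant polynomial $p(\vec B)$. Let $\hat p$ be $p(\vec L/k)$ in symmetric order. It is invariant and equals $T_k(p)+O(1/k)$. We have
\[
\langle\tilde\Omega_k|\hat p|\tilde\Omega_k\rangle=\int dn\,\langle n|\hat p|e_0\rangle,\qquad
\langle n|e_0\rangle=\prod_i\int dV_i\,\big(n\cdot(e_0+\ii V_i)\big)^{N_i}.
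\]
The $i$-th factor is a normalized Gegenbauer polynomial in $\cos\theta=n\cdot e_0$. It is bounded by $C(1+k\sin\theta)^{-(D-1)/2}$ \cite[Theorem 7.32.2]{Sze}. An insertion of $L_i/k$ acts on this factor as $1/k$ times an angular momentum operator in $n$. Such insertions preserve the bound, by interior elliptic estimates for spherical harmonics on balls of radius $1/k$. Hence $|\langle n|\hat p|e_0\rangle|\leq C(1+k\sin\theta)^{-m/2}$.

Put $n=\exp_{e_0}(y/k)$ with $y\in\mathbb R^D$. Under the integral over $V_i$, the power tends to $e^{\ii a_iy\cdot V_i}$, and each $L_i/k$ contributes a factor tending to $a_ie_0\wedge V_i$. The two hemispheres contribute equally, because $\sum N_i$ is even. Since $m/2>D$, dominated convergence gives
\[
k^D\langle\tilde\Omega_k|\hat p|\tilde\Omega_k\rangle\to c\int_{\mathbb R^D}dy\int\prod_idV_i\;p\,e^{\ii y\cdot\Phi(\vec V)},
\]
with $c$ independent of $p$. By Fourier inversion, the right side is $c(2\pi)^D$ times the value at $0$ of the continuous density of $\Phi_*(p\prod dV_i)$. By \eqref{cone} the critical points of $\Phi$ do not contribute to this value. So it is a fixed positive multiple of $\int p\,d\mu$.
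\end{proof}

For a smooth invariant function $f$ on $X$, define the intertwiner
\begin{equation}
J_kf=T_k(f)\,\Omega_k .
\end{equation}
By \eqref{BT} and Lemma \ref{l:BC}, $\langle J_kf|J_kg\rangle\to\langle f|g\rangle_\mu$. For $\psi_k\in\cH_k$ and $f\in\cH_\infty$ we write $\psi_k\to f$ if
\[
\|\psi_k-J_kg\|\to\|f-g\|_\mu\quad\text{for all smooth invariant }g .
\]
Equivalently, $\|\psi_k\|\to\|f\|_\mu$ and $\langle J_kg|\psi_k\rangle\to\langle g|f\rangle_\mu$ for a dense set of $g$. This convergence is linear and preserves inner products. Every $f\in\cH_\infty$ is a limit, by a diagonal argument. By \eqref{BT}, $\psi_k\to f$ implies $T_k(h)\psi_k\to hf$ for smooth invariant $h$.

We call a bounded sequence $\psi_k\in\cH_k$ \emph{admissible} if $\langle\psi_k|M|\psi_k\rangle=O(k^2)$, that is, if $\|S_\alpha\psi_k\|=O(k)$ for all $\alpha$. Admissible sequences form a vector space.

\begin{theorem}\label{t:space}
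(i) For smooth invariant $f$ the sequence $J_kf$ is admissible and converges to $f$, and
\begin{equation}\label{inter}
\|k^{-2}MJ_kf-J_k\cL f\|=O(1/k).
\end{equation}
(ii) Every admissible sequence has a subsequence of the form $\psi_k'+\psi_k''$, where $\psi'_k\to f\in\cH_\infty$ and $\nu_{\psi''_k}$ tends to a measure carried by $\cK$. For non-resonant areas the subsequence itself converges to $f$.
\end{theorem}

Part (i) follows from \eqref{comm} and $S_\alpha\Omega_k=0$. We now prove part (ii).

\subsection{Completeness}

Consider the overlaps of a state with the simple coherent states,
\begin{equation}
(R_k\psi)(x)=(k/2\pi)^{m/4}\langle x|\psi\rangle,\qquad x\in\cC .
\end{equation}

\begin{lemma}\label{l:local}
If $\psi_k$ is admissible, then $R_k\psi_k$ is bounded in the Sobolev space $H^1_{\rm loc}(\cC')$. For continuous $h$ with compact support in $X\setminus\cB$,
\begin{equation}\label{norm}
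\int_Xh\,d\nu_{\psi_k}=\int_\cC h\,|R_k\psi_k|^2d\sigma+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{BT},
\begin{equation}\label{conc}
\int\Big(\sum_\alpha s_\alpha^2+\Big|\sum_iB_i\Big|^2\Big)d\nu_{\psi_k}=O(1/k).
\end{equation}
By Lemma \ref{l:geom}(ii) it is therefore enough to work near a point of $\cC'$.

\emph{Step 1: a holomorphic chart.} Take an analytic chart $t\in\mathbb R^m$ of $\cC$ centred at the point. Let $\zeta_i(w)$ be the holomorphic extension of $\bar z_i(t)$ to $w=t+\ii y$. The $\zeta_i(w)$ are null vectors. Since $\cC$ is Lagrangian, the lines they span give a chart of $X$. For $\psi\in\cT_k$ put
\[
u_\psi(w)=\psi\cdot\bigotimes_i\zeta_i(w)^{\otimes N_i},\qquad \varphi(w)=\sum_ia_i\log|\zeta_i(w)|^2 ,
\]
where the dot is bilinear. Then $u_\psi$ is holomorphic and $|\langle x|\psi\rangle|^2=|u_\psi|^2e^{-k\varphi}$. In particular $k^m\int|u_\psi|^2e^{-k\varphi}\leq C\|\psi\|^2$. By \eqref{flat}, $\varphi$ and $d\varphi$ vanish at $y=0$. The matrix $\partial_w\partial_{\bar w}\varphi$ is the metric. Hence $\varphi=2\gamma_t(y,y)+O(|y|^3)$, where $\gamma_t$ is the metric of $\cC$.

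\emph{Step 2: the constraints control the gradient.} The map $(w,\tau)\mapsto(\tau_j\zeta_j(w))_j$ is a chart of the product of the null cones. Writing the infinitesimal rotations of the $i$-th cone in this chart gives
\[
u_{L_i\psi}=(kb_i+\xi_i)u_\psi .
\]
Here $b_i^{IJ}$ are holomorphic functions and $\xi_i^{IJ}$ are holomorphic vector fields, all independent of $k$. Up to a constant factor, $\xi_i^{IJ}$ is the $(1,0)$ part of the Hamiltonian field of $B_i^{IJ}$. At $y=0$ we have $b_i=B_i$, by \eqref{flat} and $\langle x|L_i|x\rangle=kB_i$. By analytic continuation, $b_i\wedge b_j=0$ and $\sum b_i=0$ for all $w$.

So the terms of highest order in $k$ cancel. For $u=u_{\psi_k}$ we obtain
\[
\sum_i\xi_iu=0,\qquad u_{S_\alpha\psi_k}=k(\Xi_\alpha+\beta_\alpha)u+P_\alpha u,\qquad \Xi_\alpha=\langle\omega,b_i\wedge\xi_j+b_j\wedge\xi_i\rangle .
\]
The function $\beta_\alpha$ and the second order operator $P_\alpha$ do not depend on $k$. By Lemma \ref{l:geom}(ii), the fields $\Xi_\alpha$ and $\sum_i\xi_i^{IJ}$ span $\mathbb C^m$ near $w=0$. So in a fixed ball, for large $k$,
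\begin{equation}\label{grad}
|\partial u|\leq C\Big(k^{-1}\sum_\alpha|u_{S_\alpha\psi_k}|+|u|+k^{-1}|\partial^2u|\Big).
\end{equation}

\emph{Step 3: absorbing the second derivative.} Let $v$ be holomorphic. Apply Cauchy's estimates to $w'\mapsto v(w')e^{-k\partial\varphi(w)\cdot(w'-w)}$ and use $|\partial\varphi|\leq C|y|$. This gives
\begin{equation}\label{cauchy}
\Big(|v|^2+\frac{|\partial v|^2}{k+k^2|y|^2}\Big)(w)\,e^{-k\varphi(w)}\leq Ck^m\int_{|w'-w|<k^{-1/2}}|v|^2e^{-k\varphi}.
\end{equation}
Let $E(r)=k^m\int_{|w|<r}|\partial u|^2e^{-k\varphi}$. Square \eqref{grad} and integrate it. Admissibility bounds the first two terms, and \eqref{cauchy} for the components of $\partial u$ bounds the third. For $r\leq\varepsilon$ the result is
\[
E(r)\leq C+C(\varepsilon^2+k^{-1})\,E(r+k^{-1/2}),
\]
with $C$ independent of the small number $\varepsilon$. Fix $\varepsilon$ so that the factor in front of $E$ is at most $1/2$ for large $k$. By \eqref{cauchy}, $E(\varepsilon)=O(k^2)$. Iterating $\lfloor\varepsilon\sqrt k/2\rfloor$ times yields $E(\varepsilon/2)=O(1)$.

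\emph{Step 4: restriction to $\cC$.} Integrate \eqref{cauchy} over $|t|<\varepsilon/4$, for $v=u$ and for the components of $\partial u$. For every fixed $A$ we get
\begin{equation}\label{slice}
\sup_{|\eta|\leq A}\;k^{m/2}\int_{|t|<\varepsilon/4}\big(|u|^2+|\partial u|^2\big)(t+\ii\eta/\sqrt k)\,dt\leq C_A .
\end{equation}
At $\eta=0$ this is the $H^1$ bound. It also shows that $k^{m/4}\big(u(t+\ii\eta/\sqrt k)-u(t)\big)$ is $O(k^{-1/2})$ in $L^2(dt)$, uniformly for $|\eta|\leq A$. By Lemma \ref{l:geom}(ii) the integrand of \eqref{conc} is at least $c|y|^2$. So the region $|y|>A/\sqrt k$ has $\nu_{\psi_k}$-measure $O(A^{-2})$. Let $k\to\infty$ and then $A\to\infty$. Equation \eqref{norm} follows from
\[
(k/\pi)^m\det\gamma_t\int e^{-2k\gamma_t(y,y)}dy=(k/2\pi)^{m/2}\sqrt{\det\gamma_t}.\qedhere
\]
\end{proof}

The next lemma removes the second branch of the constraint surface, together with the planar configurations where the two branches cross.

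\begin{lemma}\label{l:bad}
If $\psi_k$ is admissible and $\nu_{\psi_k}\to\nu$ weakly, then $\nu(\cB\setminus\cK)=0$.
\end{lemma}

\begin{proof}
By \eqref{comm}, every smooth $h$ satisfies
\[
\Big|\int Y_\alpha h\,d\nu\Big|=\lim k^{-1}\big|\langle\psi_k|[S_\alpha,T_k(h)]|\psi_k\rangle\big|\leq C\sup|h| .
\]
Let $p$ be real and smooth, and take $h=\varepsilon\arctan(p/\varepsilon)\,Y_\alpha p$. Then $h=O(\varepsilon)$ and $Y_\alpha h=(Y_\alpha p)^2/(1+p^2/\varepsilon^2)+O(\varepsilon)$. Letting $\varepsilon\to0$ shows that $Y_\alpha p=0$ at $\nu$-almost every zero of $p$. By induction, $Y_\alpha^rp=0$ for all $r$ and $\alpha$ at $\nu$-almost every zero of $p$.

Let $p$ be the fourth elementary symmetric function of the eigenvalues of the non-negative matrix $-\sum_iB_i^2$. This polynomial vanishes exactly when all the planes lie in a 3-space. By analyticity, $p$ vanishes along every $Y_\alpha$-trajectory through $\nu$-almost every point of $\cB$. These trajectories also preserve closure. By Lemma \ref{l:geom}(iii) such a point lies in $\cK$.
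\end{proof}

\begin{proof}[Proof of Theorem \ref{t:space}(ii)]
By Lemma \ref{l:local} and Rellich's theorem we may pass to a subsequence with $R_k\psi_k\to u$ and $R_k\Omega_k\to u_0$ in $L^2_{\rm loc}(\cC')$, and with $\nu_{\psi_k}\to\nu$. The functions $u,u_0$ are invariant. Lemma \ref{l:BC} and \eqref{norm} give $|u_0|^2d\sigma=d\mu$. Put $f=u/u_0$. By \eqref{norm} and Lemma \ref{l:bad},
\[
\nu=|f|^2\mu+\nu|_\cK ,
\]
so $f\in\cH_\infty$. For smooth invariant $g$ supported in $X\setminus\cB$, polarization of \eqref{norm} gives
\begin{equation}\label{weak}
\langle J_kg|\psi_k\rangle\to\int\bar g\,\bar u_0u\,d\sigma=\langle g|f\rangle_\mu .
\end{equation}
Such $g$ are dense in $\cH_\infty$. Choose $\psi'_k\to f$ and put $\psi''_k=\psi_k-\psi'_k$. For smooth invariant $h$ we have $T_k(h)\psi'_k\to hf$, so \eqref{weak} gives
\[
\int h\,d\nu_{\psi''_k}\to\int h\,d\nu-\int h|f|^2d\mu=\int_\cK h\,d\nu .
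\]
If $\cK$ is empty, the choice $h=1$ gives $\|\psi''_k\|\to0$.
\end{proof}

\section{Spectrum of the master simplicity constraint}

Let $\Lambda_0(k)\leq\Lambda_1(k)\leq\dots$ be the eigenvalues of $M$ on $\cH_k$. For non-resonant areas, extend the eigenfunctions $f_l$ of Lemma \ref{l:lap} to smooth invariant functions on $X$.

\begin{theorem}\label{t:spec}
(i) For non-resonant areas and every fixed $l$,
\begin{equation}
\Lambda_l(k)=\lambda_lk^2+O(k).
\end{equation}
If $\Lambda>0$ is not an eigenvalue of $\cL$, the spectral projector of $M$ for $[0,\Lambda k^2]$ differs by $O(1/k)$ in norm from the projector onto the span of the $J_kf_l$ with $\lambda_l<\Lambda$.

(ii) For resonant areas there is a $\Lambda$ such that the number of eigenvalues of $M$ in $[0,\Lambda k^2]$ tends to infinity.
\end{theorem}

\begin{proof}
(i) The operators $k^{-2}S_\alpha$ and $k^{-1}\sum_iL_i$ annihilate $\Omega_k$, and so do their iterated commutators. By \eqref{BT}, $T_k(g)\Omega_k=O(1/k)$ whenever $g$ is a constraint or an iterated bracket of constraints. By Lemma \ref{l:lap} and \eqref{BT}, the same holds for every smooth $g$ that vanishes on $\cC$. Applying this to $g=\cL f_l-\lambda_lf_l$ in \eqref{inter}, we get
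\begin{equation}\label{quasi}
\|(k^{-2}M-\lambda_l)J_kf_l\|=O(1/k).
\end{equation}
The vectors $J_kf_l$ are asymptotically orthonormal. So an eigenvalue of $\cL$ of multiplicity $r$ has at least $r$ eigenvalues of $k^{-2}M$ within distance $O(1/k)$.

Let $\cL$ have $r$ eigenvalues in $[0,\Lambda]$, and suppose that $k^{-2}M$ has at least $r+1$ there for infinitely many $k$. The corresponding unit eigenvectors are admissible. By Theorem \ref{t:space}(ii), along a subsequence $r+1$ of them converge to orthonormal functions, and we may assume that their eigenvalues converge too. Let $f$ be one of these limits, with limiting eigenvalue $\lambda\leq\Lambda$. Pairing with \eqref{quasi} gives $(\lambda-\lambda_l)\langle f_l|f\rangle_\mu=0$ for all $l$. Hence $r+1$ orthonormal functions lie in a space of dimension $r$, a contradiction.

This proves the formula for $\Lambda_l(k)$, and it shows that the two projectors have equal rank for large $k$. By \eqref{quasi}, each $J_kf_l$ with $\lambda_l<\Lambda$ is within $O(1/k)$ of the spectral subspace. The estimate for the projectors follows.

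(ii) Choose signs with $\sum\epsilon_ia_i=0$, and put $q=\sum_i|\epsilon_iB_i/a_i-\epsilon_1B_1/a_1|^2$. This invariant function is comparable to the squared distance from its zero set. Both $dq$ and $Y_\alpha$ vanish on that set, the latter because $\delta B\wedge B=0$ for variations of a simple bi-vector. Hence $|Y_\alpha q|\leq Cq$.

Take a smooth $\chi$ that is supported in $(1,A^3)$ and equals 1 on $[A,A^2]$, and put $g_l=\chi(A^{3l}q)$. These functions have disjoint supports, and $|Y_\alpha g_l|\leq C$ uniformly in $l$. Fix $A$ large. The two-sided form of \eqref{cone} gives $\mu(\operatorname{supp}g_l)\leq C\|g_l\|_\mu^2$ for all large $l$. So $\langle g|\cL g\rangle_\mu\leq C\|g\|_\mu^2$ on an infinite dimensional space of smooth functions. Equation \eqref{inter} and the min-max principle give the claim.
\end{proof}

\section{Geometric operators}

\subsection{Operators on quantum D-polytopes}

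Let $G$ be a bounded measurable function on $\mathfrak S$. It may be the D-volume, a bounded function of the skeleton areas computed in \cite{LM}, or the indicator function of a combinatorial type. We evaluate $G$ on the polytope with areas $a_i$; physical values follow by scaling. Long and Ma quantize $G$ by integrating it against the projectors onto simple coherent intertwiners. We take their definition with the following measure:
\begin{equation}\label{op}
\hat G_k=\Big(\frac k{2\pi}\Big)^{m/2}\int_\cC G(x)\,\|x\rangle\langle x\|\,d\sigma(x)=R_k^*GR_k\big|_{\cH_k}.
\end{equation}

\begin{theorem}\label{t:geo}
For resonant and non-resonant areas alike, $\|\hat G_k\|\leq C\sup|G|$, and $\psi_k\to f$ implies $\hat G_k\psi_k\to Gf$.
\end{theorem}

\begin{proof}
Regard $R_k$ as a map from $\cT_k$ to $L^2(\sigma)$. The kernel of $R_kR_k^*$ is $(k/2\pi)^{m/2}\langle x|x'\rangle$. Schur's test, with \eqref{overlap} and the bound on the measure of balls, gives $\|R_k\|\leq C$. Gaussian integration with \eqref{overlap} gives $\|R_k^*v\|\to\|v\|_\sigma$ for $v\in C_c(\cC)$, and hence for all $v\in L^2(\sigma)$.

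It suffices to prove the convergence along subsequences on which $R_k\Omega_k\to u_0$ as in section 3.3. Let $g$ be smooth, invariant and supported in $X\setminus\cB$. By Lemma \ref{l:local} and \eqref{weak}, $R_kJ_kg\to gu_0$ in $L^2_{\rm loc}(\cC')$. By \eqref{overlap}, $R_kJ_kg$ is exponentially small outside any neighbourhood of the support of $g$. So the convergence holds in $L^2(\sigma)$. By density, $\psi_k\to f$ implies $R_k\psi_k\to fu_0$ in $L^2(\sigma)$.

It follows that $\hat G_k\psi_k=R_k^*(Gfu_0)+o(1)$. The norm of this vector tends to $\|Gfu_0\|_\sigma=\|Gf\|_\mu$. Its inner product with $J_kg$ tends to $\langle gu_0|Gfu_0\rangle_\sigma=\langle g|Gf\rangle_\mu$.
\end{proof}

The theorem can be iterated, so it applies to products of the operators \eqref{op}. For real $G$ and normalized states, the whole distribution of outcomes of $\hat G_k$ therefore converges to the distribution of $G$ under $|f|^2\mu$.

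\subsection{Comparison with simple coherent intertwiners}

Fix $x_0\in\cC$ of rank $D$, and let $\rho$ be the distance in $X$ from its orbit. We call $(\int\rho^2d\nu_\psi)^{1/2}$ the \emph{width} of a unit vector $\psi\in\cH_k$.

\begin{proposition}\label{p:coh}
(i) There are $c,C,\delta_0>0$ such that the following holds for $\delta\leq\delta_0$ and $k\geq1/\delta_0$. Every state of width at most $\delta$ has $\langle M\rangle\geq ck^2/\delta^2$. For fixed $\delta$ and large $k$, some such state has $\langle M\rangle\leq Ck^2/\delta^2$.

(ii) In the normalized state $\|x_0\rangle$ we have $\langle M\rangle\geq ck^3$ for large $k$. If $G$ is real, continuous at $x_0$ and non-zero there, then in this state
\begin{equation}\label{var}
\langle\hat G_k^{\,r}\rangle\to(r+1)^{-d/2}G(x_0)^r,\qquad \frac{\langle\hat G_k^2\rangle}{\langle\hat G_k\rangle^2}\to\Big(\frac43\Big)^{d/2}.
\end{equation}
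(iii) The simple coherent intertwiners span all of $\cH_k$.
\end{proposition}

\begin{proof}
(i) All points of rank $D$ have the stabilizer $\{\pm1\}\cap SO(D+1)$, so $\mathfrak S$ is a $d$-manifold near the image of $x_0$. Choose a real smooth invariant $g$ with $g(x_0)=0$ and $dg\neq0$ on $T_{x_0}\cC$. Put $h_\alpha=gY_\alpha g$. Then $h_\alpha=O(\rho)$ and $\sum_\alpha Y_\alpha h_\alpha=c_0+O(\rho)$, where $c_0=\sum_\alpha(Y_\alpha g)^2(x_0)$ is positive by Lemma \ref{l:geom}(ii). So \eqref{comm} gives
\[
c_0-C\delta-C/k\leq2k^{-1}\sum_\alpha\|S_\alpha\psi\|\,\|T_k(h_\alpha)\psi\|\leq Ck^{-1}\delta\,\langle M\rangle^{1/2}.
\]
For the upper bound take $J_kf$ with $f=\chi(\rho^2/\delta^2)$, where $\chi$ is a fixed bump function around 0 supported in $[-\frac12,\frac12]$. Then $\langle f|\cL f\rangle_\mu\leq C\delta^{-2}\|f\|_\mu^2$, and \eqref{inter} applies.

(ii) The vector $\|x_0\rangle$ is the average of $|x\rangle$ over an orbit in $\cC$ of dimension $m-d$. By \eqref{overlap}, its squared norm is of exact order $k^{-(m-d)/2}$, and
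\[
|\langle x\|x_0\rangle|\leq Ck^{-(m-d)/2}e^{-ck\rho(x)^2}.
\]
So its width is $O(k^{-1/2})$, and (i) gives the bound on $\langle M\rangle$.

The number $\langle x_0\|\hat G_k^{\,r}\|x_0\rangle$ is the average, over $x$ in the orbit, of
\[
\Big(\frac k{2\pi}\Big)^{rm/2}\int_{\cC^r}\langle x|x_1\rangle\langle x_1|x_2\rangle\cdots\langle x_r|x_0\rangle\prod_{l=1}^rG(x_l)\,d\sigma(x_l).
\]
Rescale normal coordinates of $\cC$ at $x_0$ by $\sqrt k$, and let $t$ be the rescaled coordinate of $x$. By \eqref{overlap} and dominated convergence, the integral tends to a convolution of $r+1$ Gaussians,
\[
G(x_0)^r(r+1)^{-m/2}e^{-|t|^2/(2r+2)} .
\]
Integration over the orbit gives a further factor $(r+1)^{(m-d)/2}$ relative to the case $r=0$. This proves \eqref{var}.

(iii) If $\psi\in\cH_k$ is orthogonal to all these states, the holomorphic function $u_\psi$ of Lemma \ref{l:local} vanishes at all real points of a chart. Hence $\psi=0$.
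\end{proof}

By (iii), membership of the linear span of the simple coherent intertwiners imposes no constraint. By (ii), a constant rescaling of \eqref{op} gives the correct mean value in these states, in agreement with \cite{LM}. But neither a constant nor a continuous positive density in the measure changes the ratio in \eqref{var}.

The states $J_kf$ do give sharp values. Let $\delta\to0$ slowly with $k$ in the construction of (i). By Theorem \ref{t:geo} we obtain unit vectors with $\|(\hat G_k-G(x_0))\psi_k\|\to0$, for which $\langle M\rangle/k^2$ diverges as slowly as we please. By (i), it must diverge for any states that concentrate on a single polytope.

\subsection{Calibration of the usual D-volume operator}

Let $\hat V$ be the volume operator of \cite{BTT3} at an $F$-valent vertex, with regularization factor $c_{\rm reg.}$. In both parities of $D$, the power $\hat V^{2D-2}$ is a non-negative invariant polynomial of degree $2D$ in the $L_i$ \cite[section 5.2]{LM}. Substituting $B_i=a_in\wedge V_i$ in it gives $(c_Dc_{\rm reg.}Q)^2$, where
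\[
Q=\sum_{i_1<\dots<i_D}s(e_{i_1},\dots,e_{i_D})\det(a_{i_1}V_{i_1},\dots,a_{i_D}V_{i_D}).
\]
The constant $c_D>0$ depends only on $D$ and the units. The signs $s$ are the orientation factors of the edges at the vertex.

\begin{theorem}\label{t:vol}
If $\psi_k\to f$, then $k^{-D/(D-1)}\hat V\psi_k\to|c_Dc_{\rm reg.}Q|^{1/(D-1)}f$. A value of $c_{\rm reg.}$ for which this multiplier is the polytope volume on $\mathfrak S$ exists if and only if $F=D+1$ and $Q\not\equiv0$.
\end{theorem}

\begin{proof}
By \eqref{BT}, the operators $k^{-2D}\hat V^{2D-2}$ are uniformly bounded and converge to multiplication by $(c_Dc_{\rm reg.}Q)^2$. Uniform polynomial approximation of the root gives the first claim.

Let $F=D+1$. By closure all the determinants in $Q$ agree up to fixed signs. The volume of a simplex obeys $\mathrm{Vol}^{D-1}=\frac{((D-1)!)^D}{(D!)^{D-1}}|\det(a_1V_1,\dots,a_DV_D)|$. So one constant works whenever $Q\not\equiv0$, as in \cite{LM}.

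Let $F\geq D+2$ and fix $n$. A configuration of rank 2 is fixed by a reflection of $n^\perp$. Take a connected neighbourhood of it in the manifold of closed non-collinear configurations, invariant under that reflection. By Lemma \ref{l:geom}(i) the points of rank less than $D$ have codimension at least 2. So the points of rank $D$ in this neighbourhood form a connected set. The reflection reverses the sign of $Q$, and hence $Q$ vanishes at a point of rank $D$. The volume is positive and continuous there. For every $c_{\rm reg.}$, the multiplier therefore differs from the volume on a non-empty open set.
\end{proof}

In particular, the factor found in \cite{LM} for parallelotopes cannot serve for all polytopes with the same $2D$ face areas, however the edges are embedded.

\section{Summary and discussion}

For non-resonant areas, the intertwiners on which the master simplicity constraint is of order $k^2$ form, in the limit, the space $L^2(\mathfrak S,\mu)$ of wave functions of a D-polytope. All the vertex constraints enter on an equal footing, and no recoupling scheme is chosen. The constraint itself selects the measure \eqref{mu} and removes the non-geometric branch. The Barrett--Crane intertwiner is the constant wave function. Since $\lambda_1>0$, a unit vector with $\langle M\rangle=o(k^2)$ approaches it up to a phase, so $k^2$ is the smallest scale at which any other state appears. The geometric operators of \cite{LM} become multiplication operators, and hence commute in the limit.

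Some questions remain open. For resonant areas, which include those of parallelotopes, all our results hold except Lemma \ref{l:lap} and Theorem \ref{t:spec}(i). We have not described the admissible states carried by $\cK$, nor proved a gap in that case. We have also assumed that $\sum N_i$ is even and that the ratios of the areas are fixed. Finally, the analysis is kinematical and concerns one vertex. Whether a Hamiltonian constraint preserves the low-lying spaces of $M$ is not addressed here.

\end{document}
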